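\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{lem}[mythm]{Lemma}
\newtheorem{pro}[mythm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{que}{Question}
\theoremstyle{definition}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{myeg}[mythm]{Example}
\newtheorem{rmk}[mythm]{Remark}
\newtheorem*{normk}{Remark}

\begin{document}

\title{Integral hyperring schemes via denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A99 (primary), 16Y20 (secondary)}
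\keywords{hyperring, hyperdomain, hyperring scheme, structure sheaf}

\begin{abstract}
We give a short, self-contained proof of J.~Jun's theorem that a hyperring $R$ without zero-divisors is the hyperring of global sections of $\Spec R$. The proof also determines the sections over every open set, the stalks, and the morphisms between spectra. It rests on two facts: sections are constant functions, and the denominators of a fraction, together with $0$, form a hyperideal. We also show by an example that irreducibility of $\Spec R$ cannot replace the hypothesis on zero-divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a hyperring, a notion due to M.~Krasner (cf.~\cite{Kra}), the sum of two elements is a nonempty set. Prime spectra and localizations of hyperrings were studied by R.~Procesi-Ciampi and R.~Rota \cite{PR} and by B.~Davvaz and A.~Salasi \cite{DS}. Interest in their geometry grew with the work of A.~Connes and C.~Consani on ad\`ele classes \cite{CC}.

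In \cite[Theorem E]{Jun}, J.~Jun proved that a hyperring without zero-divisors, called a hyperdomain, is recovered from the structure sheaf on its spectrum. H.~Ribeiro and H.~Mariano later studied the sheaf property for multirings, quoting Jun's result for hyperdomains (cf.~\cite[\S 2]{RM}). Recently, L.~Hamada extended the computation of sections over principal open sets to a class of bands (cf.~\cite[Main Theorem 3]{Ham}). Our purpose is to give a simpler proof of the whole of Jun's theorem.

Jun follows the gluing argument for arbitrary commutative rings (cf.~\cite[Proposition II.2.2]{Har}). He first develops radicals, a Nullstellensatz, and a description of generated hyperideals by finite sums. With these he reduces to a finite cover of $D(f)$ on whose members a given section equals $a_i/h_i$, and obtains a relation $f^n\in\sum b_ih_i$. The expected numerator $\sum b_ia_i$ is now a set, so he selects an element of it for each member of the cover and proves that the selections agree. Finally, he checks that the resulting bijection preserves sums in both directions.

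None of these steps is needed below. We never choose a finite cover, compute with a sum of more than two terms, or multiply two sums.

\medskip
The definitions are collected in \S 2. In \S 3, we place all localizations of a hyperdomain inside its hyperfield of fractions and prove the following.

\begin{thma}[Proposition \ref{intersection}]
If $R$ is a hyperdomain and $0\neq f\in R$, then $R_f=\bigcap_{\pp\in D(f)}R_\pp$.
\end{thma}

\noindent The proof uses one construction, the hyperideal $(I:x)$, twice: first to collect the denominators of a fraction, then to see that a maximal hyperideal containing them is prime. In \S 4, we observe that all sections are constant functions and deduce Jun's theorem.

\begin{thmb}[Theorem \ref{main}, Proposition \ref{morphisms}]
For a hyperdomain $R$, the structure sheaf of $X=\Spec R$ is a sheaf of hyperrings, its stalks exist, and
\[
\Gamma(X,\OO_X)\simeq R,\qquad \OO_X(D(f))\simeq R_f,\qquad \OO_{X,\pp}\simeq R_\pp
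\]
for all $f\in R$ and $\pp\in X$. The functor $\Gamma$ is an anti-equivalence from integral affine hyperring schemes to hyperdomains.
\end{thmb}

\begin{normk}
For ordinary integral domains the method is classical. The ideal of denominators is used in \cite[Theorem 4.7]{Mat}, and the structure sheaf is treated inside the fraction field in \cite[Chapter V, \S 2]{Sha}. Our primality argument is modelled on the usual one for maximal annihilators (cf.~\cite[Theorem 6.1]{Mat}), and the treatment of morphisms follows \cite[Proposition II.2.3]{Har}. Jun also identifies sections with fractions, in \cite[Theorem 4.23(2)]{Jun}, after carrying out the gluing argument. Our contribution is to make this identification first and to show that the denominator argument, which is unaffected by multi-valued addition, then replaces the gluing and the ideal theory behind it.
\end{normk}

We close with the following question, which arises from \cite[Remark 4.25]{Jun} and is recorded as open in \cite[\S 2.1]{Ham}.

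\begin{que}
Does $\Gamma(X,\OO_X)\simeq R$ hold whenever $X=\Spec R$ is connected?
\end{que}

\noindent Example \ref{counter}, which is independent of the proof of Theorem B, shows that the answer is negative even for irreducible $X$.

\section{Review: Hyperrings and their spectra}
This section fixes the definitions, which are those of \cite{Jun}. We identify an element with the corresponding singleton and extend operations to subsets by taking unions.

\begin{mydef}
A \emph{hypergroup} is a set with a commutative and associative operation $+$, whose values are nonempty subsets, and an element $0$ such that:
\begin{enumerate}
\item $0+x=x$ for all $x$;
\item each $x$ has a unique $-x$ with $0\in x+(-x)$;
\item $x\in y+z$ if and only if $z\in x-y$.
\end{enumerate}
A \emph{hyperring} is a hypergroup which is also a commutative multiplicative monoid, with $1\neq0$, $0x=0$ and $x(y+z)=xy+xz$. It is a \emph{hyperdomain} if products of nonzero elements are nonzero, and a \emph{hyperfield} if nonzero elements are invertible. A \emph{homomorphism} $\varphi$ preserves $0$, $1$ and products, and satisfies $\varphi(x+y)\subseteq\varphi(x)+\varphi(y)$.
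\end{mydef}

\noindent Multiplying $0\in y-y$ by $x$ shows that $x(-y)=-(xy)$. We call a subset $A$ of a hyperring a \emph{strict sub-hyperring} if $0,\pm1\in A$, $AA\subseteq A$ and $A+A\subseteq A$. Such a subset inherits the hyperring axioms, and an intersection of strict sub-hyperrings is again one.

\begin{mydef}
A \emph{hyperideal} of a hyperring $R$ is a subset $I$ with $0\in I$, $I+I\subseteq I$ and $RI\subseteq I$. It is \emph{prime} if $R\setminus I$ contains $1$ and is closed under products. The space $\Spec R$ is the set of prime hyperideals, with the sets $D(f)=\{\pp\mid f\notin\pp\}$, $f\in R$, as a basis of open sets.
\end{mydef}

\noindent It is immediate that the preimage of a prime hyperideal under a homomorphism is a prime hyperideal.

For a multiplicative submonoid $S\subseteq R$, the \emph{localization} $S^{-1}R$ consists of the fractions $a/s$ with $a\in R$ and $s\in S$, where $a/s=b/t$ means that $xat=xbs$ for some $x\in S$. Its operations are
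\begin{equation}\label{fractions}
\frac as\cdot\frac bt=\frac{ab}{st},\qquad
\frac as+\frac bt=\Big\{\frac c{st}\;\Big|\; c\in at+bs\Big\}.
\end{equation}
We write $R_f$ when $S=\{1,f,f^2,\dots\}$ and $R_\pp$ when $S=R\setminus\pp$.

\begin{mydef}
Let $U$ be open in $X=\Spec R$. The set $\OO_X(U)$ consists of the functions $\sigma$ on $U$, with $\sigma(\pp)\in R_\pp$, which are locally fractions: for each point of $U$ there are $a,f\in R$ and an open neighborhood $V\subseteq U\cap D(f)$ such that $\sigma(\qq)=a/f$ for all $\qq\in V$. Multiplication is pointwise, and
\[
\sigma+\tau=\{\rho\in\OO_X(U)\mid \rho(\pp)\in\sigma(\pp)+\tau(\pp)\text{ for all }\pp\in U\}.
\]
\end{mydef}

\noindent The defining condition is local, so $\OO_X$ is a sheaf of sets. That $\OO_X(U)$ is a hyperring is part of what must be proved. The objects $\OO_X(\emptyset)$ and $R_f$ for $f=0$ have one element, and for them we waive the axiom $1\neq0$.

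\begin{mydef}
A \emph{locally hyperringed space} is a space with a sheaf of hyperrings whose stalks exist, as colimits in the category of hyperrings, and each have a unique maximal hyperideal. A \emph{morphism} $(g,g^\#):Y\to X$ is a continuous map $g$ with a morphism $g^\#:\OO_X\to g_*\OO_Y$ of sheaves of hyperrings, such that each induced map $g_y:\OO_{X,g(y)}\to\OO_{Y,y}$ is \emph{local}: the preimage of the maximal hyperideal is the maximal hyperideal.
\end{mydef}

\section{Algebraic aspects of hyperdomains}
Throughout this section, $R$ is a hyperdomain and $K=(R\setminus\{0\})^{-1}R$.

\subsection{The hyperfield of fractions}
The first lemma is standard (cf.~\cite[\S 4.2]{Jun}). We prove it so that the argument depends only on the definitions.

\begin{lem}\label{inside}
The set $K$ is a hyperfield. For each multiplicative submonoid $S\subseteq R\setminus\{0\}$, the map $a/s\mapsto a/s$ identifies $S^{-1}R$ with a strict sub-hyperring of $K$.
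\end{lem}

\begin{proof}
If $ca=cb$ with $c\neq0$, then $0\in ca-cb=c(a-b)$, so $0\in a-b$ and $a=b$. Hence $a/s=b/t$ means $at=bs$, whatever $S$ is, and $S^{-1}R$ is a submonoid of $K$.

For $d\neq0$, transport the addition of $R$ to $d^{-1}R\subseteq K$ by the bijection $a\mapsto a/d$. Since $e(a+b)=ea+eb$, the addition on $(de)^{-1}R$ extends that on $d^{-1}R$ for every $e\neq 0$. We therefore get a single addition on $K$, and taking $d=st$ shows that it is given by \eqref{fractions}. Any finitely many elements lie in one hypergroup $d^{-1}R$, so $K$ is a hypergroup. Dividing $c(a+b)=ca+cb$ by $de$ gives the distributive law for $c/e$, $a/d$ and $b/d$. Nonzero fractions are invertible, so $K$ is a hyperfield. By \eqref{fractions}, the subset $S^{-1}R$ is closed under the operations of $K$, and these agree with its own.
\end{proof}

\noindent From now on we regard $R$, $R_f$ ($f\neq0$) and $R_\pp$ as subsets of $K$. A fraction $a/s$ with $s\notin\pp$ is a unit of $R_\pp$ exactly when $a\notin\pp$, since an inverse $b/t$ with $t\notin\pp$ gives $ab=st\notin\pp$. By \eqref{fractions}, the non-units then form a hyperideal $\mm_\pp$, which is thus the unique maximal hyperideal of $R_\pp$.

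\subsection{Denominators}
The next lemma is the key step.

\begin{lem}\label{denominators}
Let $A$ be a strict sub-hyperring of a hyperring $L$, and let $u\in L\setminus A$. Then some prime hyperideal of $A$ contains every $b\in A$ with $bu\in A$.
\end{lem}

\begin{proof}
For a hyperideal $I$ of $A$ and $x\in L$, put
\[
(I:x)=\{a\in A\mid ax\in I\}.
\]
This is a hyperideal of $A$: it contains $0$, and for $a,b\in(I:x)$ and $r\in A$ we have $(a+b)x=ax+bx\subseteq I$ and $(ra)x\in I$. Here we use that sums of elements of $A$ are the same in $A$ and in $L$.

As $1\notin(A:u)$, Zorn's lemma gives a hyperideal $\mm\supseteq(A:u)$ which is maximal among those omitting $1$. For $x\in A\setminus\mm$, the hyperideal $(\mm:x)$ contains $\mm$ and omits $1$, so it equals $\mm$. This says that $\mm$ is prime.
\end{proof}

\begin{pro}\label{intersection}
For $0\neq f\in R$, we have $R_f=\bigcap_{\pp\in D(f)}R_\pp$ in $K$.
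\end{pro}

\begin{proof}
If $f\notin\pp$, then $R_f\subseteq R_\pp$. Conversely, let $u\in K\setminus R_f$. Take the prime $\mm$ given by Lemma \ref{denominators} for $A=R_f$, and put $\pp=\mm\cap R$. Then $\pp\in D(f)$, because $f$ is a unit of $R_f$. Whenever $u=a/b$ with $a,b\in R$, we have $bu=a\in R_f$, so $b\in\pp$. Thus $u\notin R_\pp$.
\end{proof}

\section{Geometric aspects of hyperdomains}

\subsection{Sections and stalks}
We can now prove \cite[Theorem 4.23]{Jun}.

\begin{mythm}\label{main}
Let $R$ be a hyperdomain with hyperfield of fractions $K$, and let $X=\Spec R$. For a nonempty open set $U\subseteq X$, put $R_U=\bigcap_{\pp\in U}R_\pp\subseteq K$.
\begin{enumerate}
\item $\OO_X$ is a sheaf of hyperrings and $\OO_X(U)\simeq R_U$. Under these isomorphisms, restrictions become inclusions.
\item $\OO_X(D(f))\simeq R_f$ for all $f\in R$; in particular, $\Gamma(X,\OO_X)\simeq R$. Inside $K$, we have
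\[
\OO_X(U)=\bigcap_{\emptyset\neq D(f)\subseteq U}\OO_X(D(f)).
\]
\item The stalk at each $\pp\in X$ exists and is $R_\pp$, the germ of $\sigma$ being $\sigma(\pp)$.
\end{enumerate}
\end{mythm}

\begin{proof}
(1) By Lemma \ref{inside}, sections are functions with values in $K$. The prime $\eta=\{0\}$ lies in every nonempty open set. A section $\sigma\in\OO_X(U)$ equals a single fraction on a neighborhood of any $\pp\in U$, and this neighborhood contains $\eta$, so $\sigma(\pp)=\sigma(\eta)$. Hence $\sigma$ is constant, with value in $R_U$.

Conversely, let $u\in R_U$. For each $\pp\in U$ we can write $u=a/f$ with $f\notin\pp$, and this fraction represents the constant function $u$ on $U\cap D(f)$. So $\OO_X(U)$ is exactly the set of constant functions with value in $R_U$. On constant functions the pointwise operations are those of $K$, and $R_U$ is a strict sub-hyperring of $K$ because each $R_\pp$ is. This proves (1).

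(2) The case $f=0$ is trivial. For $f\neq0$, Proposition \ref{intersection} says that $R_{D(f)}=R_f$. The displayed formula holds because $U$ is the union of the nonempty sets $D(f)$ which it contains.

(3) The hyperring $R_\pp$ is the directed union of the $R_U$ with $\pp\in U$, since $a/f\in R_{D(f)}$. Compatible homomorphisms from these $R_U$ to a hyperring therefore extend to a unique map on $R_\pp$. This map is a homomorphism, because any two elements lie in one $R_U$ together with their product and their whole sum. Thus $R_\pp$ is the colimit.
\end{proof}

\subsection{Morphisms}
By Theorem \ref{main}, the spectrum of a hyperdomain is a locally hyperringed space. An \emph{integral affine hyperring scheme} is a locally hyperringed space isomorphic to such a spectrum. It remains to prove \cite[Proposition 4.31]{Jun}.

\begin{pro}\label{morphisms}
For hyperdomains $R$ and $H$ with spectra $X$ and $Y$, taking global sections is a bijection
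\[
\Hom(Y,X)\longrightarrow\Hom(R,H).
\]
Consequently, $\Gamma$ is an anti-equivalence from integral affine hyperring schemes to hyperdomains.
\end{pro}

\begin{proof}
Let $(g,g^\#):Y\to X$ induce $\varphi:R\to H$ on global sections. By Theorem \ref{main}(3), its stalk maps $g_\qq:R_{g(\qq)}\to H_\qq$ are characterized by
\begin{equation}\label{pullback}
(g^\#\sigma)(\qq)=g_\qq\big(\sigma(g(\qq))\big)\qquad\text{for }\sigma\in\OO_X(U),\ \qq\in g^{-1}(U).
\end{equation}
Taking $U=X$ shows that $g_\qq$ extends $\varphi$. Since $g_\qq$ is local, an element $a\in R$ lies in $g(\qq)$ if and only if $\varphi(a)\in\qq$. Since $g_\qq$ is also multiplicative, we obtain
\begin{equation}\label{forced}
g(\qq)=\varphi^{-1}(\qq),\qquad g_\qq(a/s)=\varphi(a)/\varphi(s)\quad\text{for }s\notin g(\qq).
\end{equation}
Thus $\varphi$ determines $g$ and, by \eqref{pullback}, also $g^\#$.

Conversely, given $\varphi$, take \eqref{forced} and \eqref{pullback} as definitions. The map $g$ is continuous because $g^{-1}(D(f))=D(\varphi(f))$. Each $g_\qq$ is well defined because $\varphi$ preserves the relation $at=bs$. It is a homomorphism by \eqref{fractions}, and it is local because $g(\qq)=\varphi^{-1}(\qq)$. If $\sigma=a/f$ on $V\subseteq D(f)$, then $g^\#\sigma=\varphi(a)/\varphi(f)$ on $g^{-1}(V)$, so $g^\#\sigma$ is a section. Being defined pointwise, $g^\#$ consists of homomorphisms, commutes with restrictions, and has stalk maps $g_\qq$. On global sections it is $\varphi$.

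Hence $\Gamma$ is fully faithful. It is essentially surjective by Theorem \ref{main}(2).
\end{proof}

\noindent This completes the proof of Theorem B.

\subsection{Hyperrings with zero-divisors}
We end with two comments on the hypothesis.

\begin{rmk}
Let $R$ be any hyperring, $X=\Spec R$, and let $S$ be the set of non-zero-divisors of $R$. Jun also considers the presheaf
\[
\mathcal F_X(U)=\{u\in S^{-1}R\mid \text{for each }\pp\in U,\ u=a/b\text{ for some }a\in R,\ b\in S\setminus\pp\},
\]
and proves that $\mathcal F_X(X)\simeq R$ when $X$ is irreducible and $R$ is local (cf.~\cite[Theorem F]{Jun}). Both assumptions can be dropped. With denominators restricted to $S$, the proof of Lemma \ref{inside} shows that $S^{-1}R$ is a hyperring containing $R_f$ as a strict sub-hyperring for each $f\in S$. The proof of Proposition \ref{intersection} then gives $\mathcal F_X(D(f))=R_f$, and we take $f=1$.
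\end{rmk}

\noindent For $\OO_X$ itself, the existence of a generic point is not enough.

\begin{myeg}\label{counter}
Let $A=\mathbb Z[\varepsilon]/(\varepsilon^2,15\varepsilon)$. Let $R=A/\{\pm1\}$ be the quotient hyperring (cf.~\cite[Proposition 2.6]{CC}), whose elements are the classes $[a]=\{a,-a\}$, with
\[
[a][b]=[ab],\qquad [a]+[b]=\{[a+b],[a-b]\}.
\]
Images and preimages under $A\to R$ match ideals with hyperideals and primes with primes. Hence $X=\Spec R$ is homeomorphic to $\Spec A$, and so to $\Spec\mathbb Z$. In particular, $X$ is irreducible.

The elements of square zero in $R$ are the classes $[k\varepsilon]$ with $k\in\mathbb Z/15\mathbb Z$, and there are $8$ of them. If $\pp\in X$ corresponds to $(\ell)\in\Spec\mathbb Z$, then the definition of localization gives an isomorphism of multiplicative monoids
\[
R_\pp\simeq\big(\mathbb Z_{(\ell)}[\varepsilon]/(\varepsilon^2,15\varepsilon)\big)/\{\pm1\}.
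\]
The number of elements of square zero in $R_\pp$ is therefore $2$ for $\ell=3$, is $3$ for $\ell=5$, and is $1$ otherwise. Sections multiply pointwise, so at most $6$ global sections have square zero. Thus $\Gamma(X,\OO_X)$ and $R$ are not isomorphic, even as multiplicative monoids.
\end{myeg}

\end{document}
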